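\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CP}{\mathbb{C}\mathbb{P}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\eu}{\mathrm{eu}}

\title{The sharp exponent for analytic continuation of Riccati holonomy germs along Brownian paths.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hussenot proved that a holonomy germ of a non-elementary Riccati foliation, from a fibre to a section with surjective developing map, continues along almost every Brownian path. We determine by what margin. For every non-elementary Riccati foliation and every non-invariant multisection, the probability that the radius of convergence drops below $\epsilon$ before a given time is $(\log 1/\epsilon)^{-\kappa+o(1)}$. The exponent $\kappa$ is $1$ if some invariant fibre is irregular, and $1/2$ if all are regular and one has loxodromic monodromy. In the remaining case it is an explicit function of an Euler number and of the Lyapunov exponent, and the estimate holds up to constant factors, except at one critical value. In this last case we also prove a Gamma limit law for the clock of the developed Brownian motion. Finally, we give a necessary and sufficient condition for almost sure continuation between any two non-invariant curves, with no hypothesis on the monodromy.
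\end{abstract}

\section{Introduction.}

A holonomy germ of an algebraic foliation is obtained by sliding points along the leaves from one transverse curve to another. How far does such a germ extend? For germs between lines of $\mathbb{C}\mathbb{P}^2$, Loray \cite{L} conjectured that only countably many singularities can be met, and Ilyashenko \cite{Il} asked about continuation along a generic ray. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} disproved the conjecture. In some of their examples, every point of the source is a singularity of some determination of the germ.

These examples come from \emph{Riccati foliations}: foliations of a $\CP$-bundle over a compact curve for which finitely many fibres are invariant and the others are transverse. Hussenot found that Brownian paths nevertheless miss the singularities.

\begin{known}[Hussenot \cite{H1,H2}]
Consider a Riccati foliation with non-elementary monodromy, and a section whose developing map is onto. A holonomy germ from a non-invariant fibre or section to this section continues analytically along almost every Brownian path.
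\end{known}

This is the main theorem of \cite{H1} when the monodromy around the invariant fibres is parabolic, and that restriction was removed in \cite{H2}. In contrast, for parabolic structures almost every developed geodesic ray ends at a singularity \cite{AH}. Our purpose is to replace Hussenot's almost sure statement by a sharp estimate.

Give a non-invariant fibre $F\simeq\CP$ the metric $|dz|/(1+|z|^2)$, and let $(W_s)$ be its Brownian motion, started at the base point of a germ $h$. Let $h_s$ be the continuation of $h$ along $W|_{[0,s]}$. Let $r(h_s)$ be the chordal radius of the largest disc centred at $W_s$ to which $h_s$ extends. Put
$$r_s=\inf_{s'\le s} r(h_{s'}),$$
with $r_s=0$ if $h_s$ does not exist. When $r_s>\epsilon$, the germ continues along \emph{every} path from its base point which is uniformly $\epsilon$-close to $W|_{[0,s]}$. Hussenot's theorem says that $\PP(r_s\le\epsilon)\to0$ as $\epsilon\to0$.

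\paragraph{The exponent of a projective structure.}
Let $S$ be an irreducible curve which is neither invariant nor a fibre, and let $\oS$ be its normalization. Let $P\subset\oS$ be the finite set of points which lie on an invariant fibre, or at which the local projection along the leaves is critical. Put $\Sigma=\oS\setminus P$. Projection along the leaves gives a locally injective \emph{developing map} $\D:\tS\to F$, equivariant under a representation $\rho:\pi_1(\Sigma)\to PSL(2,\mathbb{C})$. The holonomy germs from $F$ to $S$ are the local inverses of $\D$, followed by the covering map $\pi:\tS\to\Sigma$.

Assume that the monodromy group of the foliation is \emph{non-elementary}: it has no finite orbit and is not conjugate into $PSU(2)$. The image of $\rho$ has finite index in it, so it is non-elementary too, and $\Sigma$ is hyperbolic. The Schwarzian derivative of $\D$ is meromorphic at each $p\in P$. If its pole has order at most two, we write it $(1-\alpha_p^2)/(2z^2)+O(1/z)$ with $\mathrm{Re}\,\alpha_p\ge0$. We define a number $\theta$ according to three cases.

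\begin{itemize}
\item \emph{Tame case}: all the poles have order at most two, and all the $\alpha_p$ are real. Then
$$\theta=\frac12+\frac{\eu}{4\lambda\,|\chi(\Sigma)|},\qquad\text{where}\quad \eu=\chi(\Sigma)+\sum_{p\in P}\alpha_p .$$
Here $\lambda=\lim\frac1t\log\|\rho(\gamma_t)\|>0$ is the Lyapunov exponent: $(B_t)$ is the hyperbolic Brownian motion on $\tS$ started at a point $o$, and $\gamma_t o$ is the point of the orbit of $o$ closest to $B_t$. All our Brownian motions have generator $\Delta$.
\item \emph{Loxodromic case}: all the poles have order at most two, and some $\alpha_p$ is not real. Then $\theta=1/2$.
\item \emph{Irregular case}: some pole has order at least three. Then $\theta=\infty$.
\end{itemize}
The first two cases are called \emph{regular}. Our main theorem is the following.

\begin{maintheorem}\label{thmA}
Let $h:F\to S$ be a holonomy germ of a Riccati foliation with non-elementary monodromy, and let $\kappa=\min(1,\theta)$. Fix $s>0$.
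\begin{enumerate}
\item As $\epsilon\to0$,
$$\PP(r_s\le\epsilon)=\Big(\log\frac1\epsilon\Big)^{-\kappa+o(1)}.$$
\item In the tame case with $\theta\ne1$, there are $c,C>0$ such that for small $\epsilon$,
$$c\Big(\log\frac1\epsilon\Big)^{-\kappa}\le\PP(r_s\le\epsilon)\le C\Big(\log\frac1\epsilon\Big)^{-\kappa}.$$
\item We have $\kappa\ge0$, and $\kappa>0$ if and only if $\D$ is onto.
\end{enumerate}
\end{maintheorem}

As $s$ is arbitrary, the theorem holds for the Brownian motion of any smooth conformal metric on $F$. For unbranched structures of parabolic type, such as those used in \cite{CDFG}, all the $\alpha_p$ vanish and
$$\kappa=\frac12-\frac1{4\lambda}.$$
A single isolated singularity would give the exponent $1$.

\paragraph{Arbitrary curves and arbitrary monodromy.}
The almost sure statement has a version with no hypothesis. Let $h:S_1\to S_0$ be a holonomy germ between irreducible non-invariant curves, fibres being allowed. Their developing maps can be normalized so that $\D_0\circ h=\D_1$. Let $\Omega_i$ be the image of $\D_i$.

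\begin{maintheorem}\label{thmB}
For any Riccati foliation, $h$ continues along almost every Brownian path of the normalization of $S_1$ if and only if $\Omega_1\setminus\Omega_0$ is polar. This condition always holds when the monodromy is elementary.
\end{maintheorem}

\paragraph{The speed of the continuation.}
By conformal invariance, $\D(B_t)=W_{\sigma(t)}$, where $\sigma(t)=\int_0^t|\D'(B_{t'})|^2dt'$. We call $\sigma$ the \emph{clock}. The dual form of Hussenot's theorem states that $\sigma(t)\to\infty$. In the tame case the growth is linear, and its rate stays random.

\begin{maintheorem}\label{thmC}
Assume that the structure is non-elementary and tame, and that $\D$ is onto. Then $\sigma(t)/(\lambda t)$ converges in law to a variable $\Gamma_\theta$ with density $x^{\theta-1}e^{-x}/\Gamma(\theta)$. Equivalently, the lift $\tilde W$ of $W$ by $\D$ satisfies, for the hyperbolic distance $d$,
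$$\frac{d(\tilde W_0,\tilde W_s)}{s}\longrightarrow\frac1{\lambda\Gamma_\theta}\quad\text{in law as }s\to\infty.$$
\end{maintheorem}

\paragraph{Method and related work.}
Two ideas are taken from \cite{H1}. The first is to use the Furstenberg--Lyons--Sullivan discretization. The second is that the developed path makes a large excursion when $B$ enters an exponentially small disc. Hussenot bounds the probability of such an excursion from below. We compute it, up to a second order error, by a gambler's ruin argument for the logarithm of the derivative of $\D$. This argument needs no count of the preimages of a point, and it still works when the Lyapunov exponent is infinite. The picture behind it is that of Brownian motion perturbed at its maximum (see \cite{CD}), though we use no result of that theory.

The inequality $\theta\ge0$ is not new. For unbranched parabolic structures, Deroin and Dujardin \cite{DD} proved $\lambda=\frac12+2\pi\delta$, where $\delta$ is the density of the preimages of a point; thus $\theta=\pi\delta/\lambda$. See \cite{EKMZ,DaD} for general lower bounds on Lyapunov exponents by degrees.

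\begin{rem}
In the tame case with $\theta=1$, our upper and lower bounds differ by a factor $\log\log(1/\epsilon)$. In the other two cases we do not remove the $o(1)$. We prove nothing about foliations without a transverse projective structure.
\end{rem}

\paragraph{Organisation of the paper.}
Sections \ref{sproj} and \ref{scont} contain estimates on developing maps and on radii of convergence. Section \ref{sdisc} sets up the discretization. The gambler's ruin argument is in section \ref{sstep}. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in sections \ref{sA}, \ref{sB} and \ref{sC}. Except in section \ref{sB}, $\rho$ is non-elementary. The letters $c,C$ denote positive constants which may change from line to line.

\section{Projective structures.}\label{sproj}

\paragraph{M\"obius maps.}
Write $[w,w']\le1$ for the chordal distance and $D(w,r)$ for chordal discs. For $g\in PSL(2,\mathbb{C})$, put $L(g)=2\log\|g\|$. Up to rotations at the source and at the target, $g$ is $w\mapsto e^{-L(g)}w$. Let $y(g)$ be the point of the source corresponding to $\infty$, and $z(g)$ the point of the target corresponding to $0$. Then $g$ is $e^{L(g)}$-bi-Lipschitz and $y(g^{-1})=z(g)$. With spherical derivatives, direct computation gives
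\begin{gather}
|g'(w)|^{-1}=e^{L(g)}[w,y(g)]^2+e^{-L(g)}\big(1-[w,y(g)]^2\big),\label{m1}\\
[gw,z(g)]\le e^{-L(g)}/[w,y(g)],\label{m2}\\
2\log[y(g_1),z(g_2)]\le L(g_1g_2)-L(g_1)-L(g_2)\le0.\label{m3}
\end{gather}

\paragraph{The punctures.}
Near $p\in P$, pull the Riccati equation back to $\oS$, and send the tautological section to infinity by a meromorphic change of the fibre coordinate. This shows that $\D$ is a quotient of two solutions of a second order linear equation with meromorphic coefficients. We use the classical local theory of these equations \cite{Hi,Wa}.
\begin{itemize}
\item At a pole of order at most two of the Schwarzian, there is a coordinate $z$ in which, up to a M\"obius map, $\D=z^{\alpha_p}$ or $\D=z^{-\alpha_p}+\log z$. The second form occurs only if $\alpha_p$ is an integer.
\item At a pole of higher order, there are $a\ne0$ and $k>0$ with the following property. Each direction of the universal cover of the punctured disc lies in an open sector where, up to a M\"obius map, $\D=e^{\zeta}$ with $\zeta\sim az^{-k}$.
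\end{itemize}

Let $o\in\tS$ be the point corresponding to the germ $h$. Fix small disjoint punctured discs around the points of $P$, away from $\pi(o)$. We call them \emph{cusps}, and we call $K$ their compact complement. Let $\hat m$ be a conformal metric on $\Sigma$ equal to $|dz/z|$ in the cusps, and $\hat d$ the associated distance on $\tS$. A lifted cusp is a Euclidean half-plane for $\hat m$.

In the tame case, let $m$ be a conformal metric equal to $|z|^{\alpha_p-1}|dz|$ in the cusps. Otherwise let $m=\hat m$. The curvature form of $m$ is $f\,d\mathrm{area}_{hyp}$, with $f$ supported in $K$. In the tame case its integral is $2\pi\,\eu$, by Gauss--Bonnet. Define
$$v=-\log\big(\text{norm of the derivative of $\D$ from $m$ to the spherical metric}\big).$$
The sphere has curvature $4$. Hence, for the hyperbolic Laplacian,
\begin{equation}\label{lap}
\Delta v=4|\D'|^2-f,
\end{equation}
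where $|\D'|$ is measured from the hyperbolic metric. Equivariance gives
\begin{equation}\label{equiv}
v(\gamma p)=v(p)-\log|\rho(\gamma)'(\D p)|,\qquad |v(\gamma p)-v(p)|\le L(\rho(\gamma)).
\end{equation}

\begin{lem}\label{growth}
Let $\gamma\in\pi_1(\Sigma)$ and $p\in\tS$.
\begin{enumerate}
\item In all cases, $L(\rho(\gamma))\le C\hat d(o,\gamma o)$ and $v(p)\ge-C(1+\hat d(o,p))$.
\item In the regular cases, $|v(p)|\le C(1+\hat d(o,p))$.
\item In the tame case, $L(\rho(\gamma))\le Cd(o,\gamma o)$ and $|v(p)|\le C(1+d(o,p))$.
\end{enumerate}
\end{lem}

\begin{proof}
There is an $\hat m$-Lipschitz retraction of $\Sigma$ onto $K$, so the word length of $\gamma$ is $O(\hat d(o,\gamma o))$. This gives the first bound on $L$. For the second, follow the hyperbolic geodesic from $o$ to $\gamma o$. An excursion which winds a large number $j$ of times around a cusp has length at least $c\log j$. It contributes $O(\log j)$ to $L$, since the local monodromy is not loxodromic. The rest of the geodesic lies over a compact set.

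Let $\Phi\subset\tS$ be the union of a compact set and of one sector of bounded angle over each cusp, with $\pi(\Phi)=\Sigma$. On $\Phi$ the bounds on $v$ are read from the local models. In the tame case $v$ is bounded, except for $\alpha_p=0$, where $v=O(\log|\log z|)$. At any regular puncture $v=O(|\log z|)$. At an irregular one, the spherical derivative of $e^\zeta$ is at most $|\zeta'|=O(|z|^{-k-1})$.

For general $p$, write $p=\gamma p'$ with $p'\in\Phi$. For either distance, $p'$ is at distance at most $C+\mathrm{dist}(o,p)$ from $o$, and $\gamma o$ at distance at most $C+2\,\mathrm{dist}(o,p)$. We conclude by \eqref{equiv}.
\end{proof}

\section{Analytic continuation.}\label{scont}

For $p\in\tS$, let $h_p$ be the germ $\pi\circ\D^{-1}$ at $\D(p)$, with values in $\oS$, and let $r(p)=r(h_p)$. Since $h_{\gamma p}\circ\rho(\gamma)=h_p$, we have
\begin{equation}\label{requiv}
r(\gamma p)\ge e^{-L(\rho(\gamma))}r(p).
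\end{equation}

\begin{lem}\label{koebe}
For all $p\in\tS$, $\log(1/r(p))\le v(p)+C(1+\hat d(o,p))$.
\end{lem}

\begin{proof}
The Schwarzian of $\D$ is bounded in finitely many charts covering $K$. In a cusp it is $O(|z|^{-C})$ in the coordinate $\log z$. By Nehari's criterion, $\D$ is injective on the $\hat d$-disc of centre $p$ and radius $\delta=e^{-C(1+\hat d(o,p))}$. On this disc $|\log(m/\hat m)|\le C(1+\hat d(o,p))$. By lemma \ref{growth}, after enlarging the constant in $\delta$, its image lies in $D(\D(p),1/2)$. Koebe's one-quarter theorem now gives the result.
\end{proof}

Fix a round disc $D_0$ on which the inverse branch of $\D$ through $o$ is defined. Fix a small open hyperbolic disc $V$ centred at $o$, whose closure lies over the interior of $K$, is disjoint from its translates, and is contained in the image of this branch. A \emph{state} is a pair $(g,x)\in PSL(2,\mathbb{C})\times\partial V$, and its \emph{level} is $L(g)$. It is \emph{good} if
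$$[\D(x),y(g)]\ge L(g)^{-2}.$$

\begin{lem}\label{small}
If $(\rho(\gamma),x)$ is a good state of large enough level $L$, then $r(\gamma x)\le e^{-L/2}$.
\end{lem}

\begin{proof}
Let $g=\rho(\gamma)$. By \eqref{m2}, the disc $D(g\D(x),e^{-L/2})$ contains $D(z(g),\frac12e^{-L/2})$. So the complement of its preimage by $g$ lies within $2e^{-L/2}$ of $y(g)$. If $r(\gamma x)>e^{-L/2}$, then $h_o$ extends to the union of this preimage and $D_0$, because two round discs have connected intersection.

Suppose that this happens for arbitrarily large $L$. Along a subsequence $y(g)$ tends to a point $y$, and $h_o$ extends to a map $\bar h:\CP\setminus\{y\}\to\oS$. By the identity theorem $\bar h\circ\D=\pi$, so $\bar h$ is invariant under the monodromy group. Some element of this group moves $y$, hence $\bar h$ extends to $\CP$. Its fibres are then finite invariant sets, which is a contradiction.
\end{proof}

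The next lemma explains why the exponent never exceeds $1$.

\begin{lem}\label{universal}
If a germ $h$ does not extend to $\CP$, then $\PP(r_s\le\epsilon)\ge c/\log(1/\epsilon)$ for small $\epsilon$.
\end{lem}

\begin{proof}
Let $Q(r,t)$ be the probability that Brownian motion, started at distance $r$ from a point, stays farther than $\epsilon$ from it up to time $t$. The distance to the point is a one-dimensional diffusion, so $Q$ is nondecreasing in $r$. Let $s_0=0$, and let $s_{j+1}$ be the minimum of $s$ and the first exit time from $D(W_{s_j},\epsilon/2)$ after $s_j$. Put
$$Z_j=\mathbf 1_{\{r_{s_j}>\epsilon\}}\,Q(r(h_{s_j}),s-s_j).$$
If $r_{s_j}>\epsilon$, choose a singular point $q$ on the boundary of the disc of convergence of $h_{s_j}$. Then $r(h_t)\le[W_t,q]$ on $[s_j,s_{j+1}]$, with equality at $s_j$. The Markov property and the monotonicity of $Q$ show that $(Z_j)$ is a supermartingale. Therefore $\PP(r_s>\epsilon)\le Q(r(h),s)$. Finally, it is classical that Brownian motion on the sphere comes within $\epsilon$ of a fixed point before time $s$ with probability at least $c/\log(1/\epsilon)$.
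\end{proof}

\section{Brownian motion and discretization.}\label{sdisc}

\subsection{Martingales.}

By L\'evy's theorem, $\D(B_t)=W_{\sigma(t)}$. If $\sigma(\infty)<\infty$, we continue $W$ beyond that time by an independent Brownian motion. We do the same for $g\D(B)$, where $g$ is any M\"obius map.

For $y\in\CP$, the function $-\log[\,\cdot\,,y]$ has spherical Laplacian $2$ away from $y$. Put
$$A_t=\int_0^tf(B_{t'})\,dt',\qquad G_t=v(B_t)+A_t,\qquad u_t=-\log[\D(B_t),y]\ge0.$$
Note that $|A_t|\le Ct$. By \eqref{lap} and It\^o's formula, provided $u_0<\infty$,
\begin{equation}\label{mart}
G_t-4\sigma(t)\quad\text{and}\quad G_t-2u_t\quad\text{are continuous local martingales.}
\end{equation}

\begin{lem}\label{sphere}
Let $\phi=-\log[\,\cdot\,,z]$ for some $z\in\CP$, and let $s_a$ be the first time when $\phi(W)\ge a$. Then $\EE s_a\le a/2$. If $\phi(W_0)\le1\le a$ and $0<q\le1$, then, uniformly,
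$$\EE e^{-qs_a}=\frac{1+O(q)}{1+qa/2}.$$
\end{lem}

\begin{proof}
The first claim holds because $\phi(W_s)-2s$ is a local martingale. It\^o's formula for $(1+q\phi(W_s)/2)e^{-qs}$ gives
$$\Big(1+\frac{qa}2\Big)\EE e^{-qs_a}=1+\frac q2\phi(W_0)-\frac{q^2}2\,\EE\int_0^{s_a}\phi(W_s)e^{-qs}ds.$$
It remains to note that $\EE\phi(W_s)$ is bounded. For $s\le1$ it is at most $1+2s$. For $s\ge1$ the heat kernel is bounded and $\phi$ is integrable.
\end{proof}

\subsection{Cycles.}

We recall the Furstenberg--Lyons--Sullivan procedure (\cite{LS,BL}; see \cite[\S5.2]{H1}). Let $U\subset V$ be a smaller concentric closed disc. A \emph{crossing} is a piece of path from an entrance into some $\gamma U$ to the next exit from $\gamma V$. Given the path, the crossings are accepted independently, with probability proportional to the ratio, at the exit point, of the Poisson kernels of $\gamma V$ at $\gamma o$ and at the entrance point. We halve the usual proportionality constant, so that these probabilities lie in $[c,1/2]$.

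Write $\PP_x$ for the law when $B_0=x\in\partial V$. Let $T_0=0$ and $X_0=\mathrm{id}$. For $n\ge1$, let $T_n$ be the end of the $n$-th accepted crossing, and $X_nV$ the disc where it takes place. Put
$$x_n=X_n^{-1}B_{T_n}\in\partial V,\qquad Y_n=\rho(X_n).$$
The interval $[T_{n-1},T_n]$ is the $n$-th \emph{cycle}. The procedure has the following properties.
\begin{itemize}
\item Given the past at $T_n$, the process $X_n^{-1}B_{T_n+\cdot}$, with its cycles, has law $\PP_{x_n}$.
\item For $n\ge1$, the point $x_n$ is uniform on $\partial V$, even conditionally on $X_n$ and the past at $T_{n-1}$.
\item The increments $X_{n-1}^{-1}X_n$ are independent. For $n\ge2$ they have the same law $\mu$, which is symmetric and has full support. The first one also has law $\mu$ if $x$ is uniform.
\end{itemize}
A Brownian motion started at $o$ leaves $V$ at a uniform point, and we start its cycles there.

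Define
$$\xi_n=1+T_n-T_{n-1}+\sup_{T_{n-1}\le t\le T_n}\hat d(X_{n-1}o,B_t),$$
and define $\xi_n^*$ in the same way with $d$ in place of $\hat d$. Estimates such as the next one are well known; compare \cite[\S3]{H2}.

\begin{lem}\label{tails}
Uniformly in $x$, we have $\PP_x(\xi_1>R)\le C/R$, and each moment of $\xi_1^*$ is bounded.
\end{lem}

\begin{proof}
Cut the path into pieces. Each piece starts over $K$, runs until it has moved a $\hat d$-distance $1$, and then runs until it is over $K$. Its second part, if not empty, is a planar Brownian path in a half-plane, started within distance $1$ of the boundary and stopped there. So, given the past, the $\hat d$-diameter $a_i$ of the $i$-th piece exceeds $R$ with probability at most $C/R$. Its hyperbolic diameter is $O(\log(2+a_i))$. Its duration has an exponential tail, because the hyperbolic depth in a cusp is a Brownian motion with negative drift.

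From any point over $K$, a bounded number of pieces contains an accepted crossing with probability at least $c$. So the number $N$ of pieces needed to cover $[0,T_1]$ has a geometric tail. The event $\{N\ge i\}$ is decided before the $i$-th piece, hence
$$\PP_x\Big(\sum_{i\le N}a_i>R\Big)\le\sum_i\PP_x\Big(N\ge i,\ a_i>\frac R{2i^2}\Big)\le\frac CR\sum_ii^2\,\PP_x(N\ge i).$$
The same computation for durations and hyperbolic diameters gives tails $O(R^{-q})$ for every $q$.
\end{proof}

The first half of the next lemma is the key estimate of \cite{H1}.

\begin{lem}\label{hit}
For large $R$, uniformly in $x$ and $y$, the $\PP_x$-probability that $\D(B)$ meets $D(y,e^{-R})$ before $T_1$ is at least $c/R$ if $\D$ is onto. It is at least $c/\log^2R$ in the irregular case.
\end{lem}

\begin{proof}
If $\D$ is onto, then, being open, it maps some compact set onto $\CP$. So $\D^{-1}D(y,e^{-R})$ contains a disc of radius $ce^{-R}$ centred at a point $p$ of this compact set. Fix a small $\delta>0$. With probability at least $c$, the path comes within $\delta$ of $p$ after a bounded number of crossings. With probability at least $c/R$, it then hits the small disc before going $2\delta$ away from $p$, and this completes at most one more crossing. All these crossings are rejected with probability at least $c$.

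In the irregular case, use the coordinate $w=-\log z$ in a fixed lift of an irregular cusp. Choose a horizontal ray on which $ae^{kw}\in i\mathbb{R}_+$, and let $w_N$ be its point where $ae^{kw}=iN$. On a fixed small disc, $\zeta(w_N+w)/N\to ie^{kw}$ as $N\to\infty$. Fix a much smaller concentric disc. The path enters the half-plane to a fixed depth before $T_1$ with probability at least $c$. It then reaches the smaller disc around $w_N$ without leaving the half-plane with probability at least $c/(\log N\log\log N)$, as one sees from the Green function.

From there $\zeta(B)$ is a planar Brownian path. It moves by at least $c_1N$ before $B$ leaves the larger disc, and it starts within $c_1N/2$ of the imaginary axis. By scaling and the continuity of local time, it spends a time at least $cN$ in the strip $|\mathrm{Re}\,\zeta|\le1$ with probability at least $c$. The spherical derivative of $e^\zeta$ is bounded below on this strip. Taking $N=CR^2$, we get $\PP_x(\sigma(T_1)\ge R^2)\ge c/\log^2R$. By lemma \ref{sphere}, $W$ misses $D(y,e^{-R})$ up to time $R^2$ with probability $O(1/R)$. Subtracting gives the claim.
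\end{proof}

\subsection{The random walk.}

The number $L(g)$ is the displacement of a base point of hyperbolic $3$-space. We use the following facts on non-elementary random walks, which need no moment assumption; see Gou\"ezel \cite[Theorems 1.1--1.3]{G} and \cite{BLa}.
\begin{itemize}
\item Almost surely $L(Y_n)/n\to\ell\in(0,\infty]$, and $\ell=\infty$ exactly when $\int L\circ\rho\,d\mu=\infty$.
\item If $x$ is uniform, then $\PP(L(Y_n)\le cn)\le e^{-cn}$.
\item Almost surely $z(Y_n)$ converges to a point $z_\infty$, whose law has no atom.
\end{itemize}
Under $\PP_x$, only the law of the first increment depends on $x$, and these laws form a tight family by lemma \ref{tails}. So the two convergences hold in probability uniformly in $x$, also along random indices tending to infinity. For the same reason, $\sup_{x,y}\PP_x([z_\infty,y]<\delta)\to0$ as $\delta\to0$.

\begin{lem}\label{lox}
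In the loxodromic case, $\ell=\infty$.
\end{lem}

\begin{proof}
Let $\gamma$ generate the stabilizer of a lifted cusp, with $\rho(\gamma)$ loxodromic. With probability at least $c$, the path enters this half-plane to a fixed depth, near a fixed point, before $T_1$. Its exit point has a Cauchy law. So with probability at least $c/N$ it exits within bounded distance of some $\gamma^jo$ with $j\ge N$. With probability at least $c$, the next accepted crossing is then in $\gamma^jV$. Thus $\mu\{\gamma^j:j\ge N\}\ge c/N$, while $L(\rho(\gamma^j))\ge cj$.
\end{proof}

\begin{lem}\label{dev}
In the tame case, $\ell<\infty$. For all $x$, $y$ and $N\ge1$, outside an event of $\PP_x$-probability at most $CN^{-1/2}$, the quantities
$$L(Y_n)-n\ell,\quad \log|(Y_n^{-1})'(y)|+n\ell,\quad T_n-\frac{n\ell}{2\lambda},\quad A_{T_n}-(2\theta-1)n\ell,\quad \xi_n^*$$
have modulus at most $CN^{3/4}$ for all $1\le n\le N$.
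\end{lem}

\begin{proof}
By lemmas \ref{growth} and \ref{tails}, $L\circ\rho$ has moments of all orders, and the bound on $\xi_n^*$ holds. Benoist and Quint \cite[\S4]{BQ} prove the following for a strongly irreducible and proximal walk with finite second moment. There is a continuous function $\psi$ on projective space such that, for every unit vector $\mathbf y$, the mean of $\log\|g\mathbf y\|+\psi(g\mathbf y)-\psi(\mathbf y)$ is the Lyapunov exponent. Now $-\log|(Y_n^{-1})'(y)|=2\log\|Y_n^{-1}\mathbf y\|$ if $\mathbf y$ represents $y$. So, up to the first increment and a bounded term, the second quantity is a martingale with increments of bounded variance. Doob's inequality bounds it. Taking for $\mathbf y$ the two vectors of an orthonormal basis bounds the first quantity.

The increment of $T_n$, or of $A_{T_n}$, over the $n$-th cycle has bounded variance. Its conditional mean is a bounded function of $x_{n-1}$, and $x_1,x_2,\dots$ are independent and uniform. So Doob's inequality also applies to $T_n-n\bar T$ and $A_{T_n}-n\bar A$, for suitable constants $\bar T,\bar A$, and both are almost surely $o(n)$. By definition, $2\lambda=\ell/\bar T$. By the ergodic theorem on $\Sigma$, $\bar A/\bar T=\eu/|\chi(\Sigma)|$. Hence $\bar A=(2\theta-1)\ell$.
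\end{proof}

\section{The probability of a large excursion.}\label{sstep}

We group the cycles into steps, each of which multiplies the level by about $1+\eta$. Consider a state $(g,x)$ of level $L\ge L_0$. In the tame case, put $\eta=L^{-1/20}$. In the other cases, $\eta$ is a small constant. The threshold $L_0$ is large and may depend on this constant. The constants $C$, and those implied by $O(\cdot)$, depend neither on $\eta$ nor on the state.

Under $\PP_x$, let $\nu$ be the first $n\ge1$ such that $L(Y_n)\ge\eta L$ or $n\ge L$. Put $\tau=T_\nu$. The \emph{step} is the interval $[0,\tau]$. It leads to the new state $(gY_\nu,x_\nu)$, whose level we call $L'$. Let $\varsigma$ be the clock of the path $g\D(B)$ over the step. We take $y=y(g)$ in the definition of $u_t$.

Fix a large constant $C_0$. The step is \emph{typical} if:
\begin{enumerate}
\item[(a)] the new state is good, $|L'-(1+\eta)L|\le\eta^2L$, and $u_\tau\le\eta^2L$;
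\item[(b)] $\nu\ge\sqrt L$, and in the tame case $\nu\ge\eta L/(2\ell)$;
\item[(c)] in the regular cases, $|G_\tau-2\theta\eta L|\le\eta^2L$ and $\sup_{t\le\tau}|G_t|<C_0\eta L$.
\end{enumerate}

\begin{lem}\label{typical}
Fix $b\ge0$, with $b<1$ unless the structure is tame. If $L_0$ is large enough, the step is typical with probability at least $1-\eta^2$, and $\EE_x[(L'/L)^b;\,L'>2L]\le\eta^2$.
\end{lem}

\begin{proof}
Consider the following conditions, the last one only in the regular cases:
\begin{gather}
[\D(x_n),y(Y_n)]\ge L^{-2}\ \text{ and }\ [\D(x_n),y(gY_n)]\ge L^{-2}\quad(1\le n\le\lceil L\rceil),\label{e1}\\
|L(Y_\nu)-\eta L|\le\eta^3L,\qquad [z(Y_\nu),y]\ge e^{-\eta^3L},\label{e2}\\
\sup_{t\le\tau}|v(B_t)|\le2\eta L,\qquad\tau\le C\eta L,\qquad|A_\tau-(2\theta-1)\eta L|\le\eta^3L.\label{e3}
\end{gather}
They imply (a) and (c). Indeed, \eqref{m3} gives the estimate on $L'$, and then \eqref{e1} shows that the new state is good. By \eqref{m2}, $\D(B_\tau)$ is within $L^2e^{-L(Y_\nu)}$ of $z(Y_\nu)$, so $u_\tau\le\eta^3L+1$. By \eqref{m1} and \eqref{equiv}, $v(B_\tau)=L(Y_\nu)+O(\log L)$.

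Since $x_n$ is uniform and independent of $Y_n$, condition \eqref{e1} fails with probability $O(1/L)$. For the others, note that during a cycle $n\le\nu$ lemma \ref{growth} gives $|v(B_t)|\le\eta L+C\xi_n$ in the regular cases. In the tame case $\xi_n$ can be replaced by $\xi_n^*$.

In the tame case, apply lemma \ref{dev} with $N=\lceil L\rceil$. Outside probability $O(L^{-1/2})=o(\eta^2)$, we get $\nu=\eta L/\ell+O(L^{3/4})$. Since $L^{3/4}=o(\eta^3L)$, we obtain (b), \eqref{e3} and the first half of \eqref{e2}. The second half follows from \eqref{m1} applied to $Y_\nu^{-1}$, because $-\log|(Y_\nu^{-1})'(y)|=L(Y_\nu)+O(L^{3/4})$.

In the other cases $\eta$ is fixed, with $\eta<\ell/2$. It suffices to show that the probabilities of failure tend to $0$ as $L\to\infty$. By lemma \ref{tails}, $L^{-1}\sum_{n\le\sqrt L}\xi_n\to0$ in probability, which gives (b). Hence $z(Y_\nu)$ is close to $z_\infty$, which gives the second half of \eqref{e2}. If $\ell<\infty$, the first half follows from $L(Y_n)/n\to\ell$; the structure is then irregular by lemma \ref{lox}, and \eqref{e3} is not required. If $\ell=\infty$, then $\nu/L\to0$ in probability. Moreover
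$$\PP_x\Big(\max_{n\le\delta L}\xi_n>\delta'L\Big)\le C\delta/\delta',\qquad \EE_xT_n\le Cn.$$
So $\max_{n\le\nu}\xi_n/L$ and $\tau/L$ tend to $0$ in probability. This gives the first half of \eqref{e2}. In the loxodromic case it also gives \eqref{e3}, as $2\theta-1=0$.

Finally, $L'\le(1+\eta)L+C\max_{n\le\lceil L\rceil}\xi_n$. Thus $\PP_x(L'>RL)\le C/R$, and $(L'/L)^b$ is uniformly integrable for $b<1$, while $\PP_x(L'>2L)\to0$. In the tame case we use $\xi_n^*$, and the expectation in the statement is $O(1/L)$ for every $b$.
\end{proof}

For $a\in[1/2,1]$, let $p_a$ be the probability that $u_t\ge aL$ for some $t\le\tau$. The next proposition is the heart of the paper.

\begin{pro}\label{ruin}
In the regular cases, $p_a=\theta\eta/a+O(\eta^2)$ for good states, and $p_a\ge\theta\eta/a-C\eta^2$ for all states. In particular $\theta\ge0$.
\end{pro}

\begin{proof}
We may assume $u_0<aL$. Let $\tau'$ be the minimum of $\tau$ and the first time when $|G_t|=C_0\eta L$. Let $\tau''$ be the minimum of $\tau'$ and the first time when $u_t=aL$. Up to $\tau''$, both $u$ and $G$ are $O(L)$. By \eqref{mart},
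$$2\,\EE_xu_{\tau''}=2u_0+\EE_xG_{\tau''}-G_0 .$$
The term $G_0$ is bounded, and atypical steps contribute $O(\eta^2L)$. On a typical step $\tau'=\tau$, and there are two possibilities. If $u$ reaches $aL$, then $u_{\tau''}=aL$ and $G_{\tau''}=O(\eta L)$. If it does not, then $u_{\tau''}=O(\eta^2L)$ and $G_{\tau''}=2\theta\eta L+O(\eta^2L)$. Dividing by $2L$, we get
$$a\,p_a=\frac{u_0}L+\theta\eta+O(\eta p_a)+O(\eta^2).$$
We always have $u_0\ge0$, and $u_0\le2\log L\le\eta^2L$ for a good state. This proves both estimates. As $p_a\ge0$ and $\eta$ can be arbitrarily small, $\theta\ge0$.
\end{proof}

\begin{lem}\label{positive}
In the tame case, $\theta>0$ if $\D$ is onto. In the irregular case, $p_1\ge1-2\eta^2$.
\end{lem}

\begin{proof}
If $n\le\nu$, the set $Y_{n-1}^{-1}D(y,e^{-L})$ contains a disc of radius $e^{-2L}$. Apply lemma \ref{hit} to the successive cycles and use (b). In the tame case,
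$$1-p_1\le(1-c/L)^{\eta L/(2\ell)}+\eta^2\le1-c'\eta,$$
so $\theta\ge c'$ by proposition \ref{ruin}. In the irregular case, $1-p_1\le(1-c/\log^2L)^{\sqrt L}+\eta^2$.
\end{proof}

We now translate these probabilities in terms of the clock.

\begin{pro}\label{clock}
\begin{enumerate}
\item For all states, $\EE_xe^{-\varsigma}\le1-\theta\eta+C\eta^2$ in the regular cases, and $\EE_xe^{-\varsigma}\le1/2$ in the irregular case.
\item For good states in the regular cases, $\PP_x(\varsigma\le e^{-\eta L})\ge1-\theta\eta-C\eta^2$.
\item For good states in the regular cases, uniformly for $\beta>0$ bounded,
$$\EE_xe^{-2\beta\varsigma/L}=1-\theta\eta\,\frac\beta{1+\beta}+O(\eta^2).$$
\end{enumerate}
\end{pro}

\begin{proof}
Let $t_1$ be the first time when $u\ge L$, let $t_2$ be the next time when $u=\eta L$, and let $t_3$ be the next time when $u=L$. Put $\phi=-\log[\,\cdot\,,z(g)]$. The normal form of $g$ shows three things about the path $g\D(B)$. It lies in $\{\phi\le1\}$ when $u\ge L$. It lies in a fixed hemisphere when $u\le L$. It lies on a certain circle $\{\phi=(1-\eta)L+O(1)\}$ exactly when $u=\eta L$.

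Let $\varsigma_{12}$ be the clock time that the path $g\D(B)$, continued if necessary, needs after $t_1$ to reach this circle. Given the past at $t_1$, lemma \ref{sphere} applies to $\varsigma_{12}$. On a typical step $u_\tau<\eta L$, so $t_1\le\tau$ implies $t_2<\tau$.

1. It follows that $\EE_xe^{-\varsigma}\le1-p_1+\eta^2+C/L$. Use proposition \ref{ruin} or lemma \ref{positive}.

2. As long as $u<(1-\eta)L$, the path $g\D(B)$ stays in $D(z(g),e^{-\eta L})$, by \eqref{m2}. The exit time of spherical Brownian motion from this disc has mean $O(e^{-2\eta L})$. So $\PP_x(\varsigma>e^{-\eta L})\le p_{1-\eta}+Ce^{-\eta L}$.

3. Keep the notation $\tau'$ from the proof of proposition \ref{ruin}. The event $\{t_2<\tau'\}$ has probability at most $p_1=O(\eta)$. On it, optional stopping for $G-2u$ between $t_2$ and $\min(t_3,\tau')$ shows that $t_3\le\tau'$ has conditional probability at most $(1+C_0)\eta$. Hence $\PP_x(t_3\le\tau)=O(\eta^2)$.

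So, outside probability $O(\eta^2)$, the clock $\varsigma$ differs from $\varsigma_{12}\mathbf 1_{\{t_1\le\tau\}}$ by at most two exit times from a hemisphere. These have bounded mean. Lemma \ref{sphere} with $q=2\beta/L$ now gives
$$\EE_xe^{-2\beta\varsigma/L}=1-p_1+\frac{p_1}{1+\beta(1-\eta)}+O(\eta^2),$$
and $p_1=\theta\eta+O(\eta^2)$.
\end{proof}

\section{Proof of theorem \ref{thmA}.}\label{sA}

After $T_n$, the developed path is the image under $Y_n\circ\D$ of a path with law $\PP_{x_n}$. So we can cut the whole trajectory into successive steps, from states $(Y_n,x_n)$. When the level is below $L_0$, a step consists of one cycle. Let $L_j$ and $\sigma_j$ be the level and the clock after $j$ steps. Put $R=\log(1/\epsilon)$. Constants may now depend on $s$.

In the tame case, let $\Psi_\pm(L)=L^\theta(1\pm L^{-1/40})$. As $L^{-1/40}=\sqrt\eta$, a typical step satisfies, as $L\to\infty$,
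\begin{equation}\label{psi}
\Psi_\pm(L')/\Psi_\pm(L)=1+\theta\eta\mp\Big(\frac1{40}+o(1)\Big)\eta^{3/2}.
\end{equation}
The last term will absorb the errors $O(\eta^2)$. In the other cases, let $\Psi_+(L)=L^b$ with $0<b<\kappa$. In the loxodromic case, let also $\Psi_-(L)=L^{b'}$ with $b'>1/2$. The constant $\eta$ is then chosen small in terms of $b$ and $b'$. In the tame case we set $b=b'=\theta$.

\subsection{The upper bound.}

We may assume $\kappa>0$. The radius is bounded below until $B$ leaves $V$, so we may also assume that $B$ starts uniformly on $\partial V$.

\begin{lem}\label{cycles}
For all $n\ge1$, $\PP(\sigma(T_n)\le s)\le Cn^{-b}$. In particular $\sigma(\infty)=\infty$ almost surely.
\end{lem}

\begin{proof}
Modify $\Psi_+$ so that it is constant on $[0,1]$. By lemma \ref{typical}, atypical steps contribute $O(\eta^2)$ to the mean of $\Psi_+(L')/\Psi_+(L)$. On typical steps this ratio is given by \eqref{psi} in the tame case, and is $1+b\eta+O(\eta^2)$ otherwise. So the first item of proposition \ref{clock} gives
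$$\EE_x[\Psi_+(L')e^{-\varsigma}]\le\Psi_+(L)\qquad(L\ge L_0).$$
For $L<L_0$, the left side is bounded, by lemma \ref{tails}. Also $\sum_n\PP(L(Y_n)<L_0)<\infty$. So $\Psi_+(L_j)e^{-\sigma_j}$ has uniformly bounded mean at bounded stopping times. Consequently, for $N\ge1$,
\begin{equation}\label{reach}
\PP(\exists j:\ L_j\ge N,\ \sigma_j\le s)\le CN^{-b}.
\end{equation}
Let $n'\le n$ be the last index such that a step starts at $T_{n'}$. By the definition of $\nu$, we have $n-n'\le L(Y_{n'})+1$. If $n'\le n/2$, this gives $L(Y_{n'})\ge n/2-1$. If $n'>n/2$, then $L(Y_{n'})\ge cn$ outside an event of exponentially small probability. In both cases \eqref{reach} applies.
\end{proof}

Let $N$ be the number of cycles which begin by clock time $s$. The event $\{N\ge n\}=\{\sigma(T_{n-1})\le s\}$ is decided before the $n$-th cycle and has probability at most $Cn^{-b}$.

\paragraph{The tame case.}
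By \eqref{requiv} and lemmas \ref{growth} and \ref{koebe}, we have $\log(1/r(B_t))\le L(Y_{n-1})+C\xi_n$ during the $n$-th cycle. Hence
$$\log(1/r_s)\le C\sum_{n\le N}\xi_n^*+C\max_{n\le N}\xi_n.$$
Markov's inequality and lemma \ref{tails} give
$$\PP(r_s\le e^{-R})\le\PP(N>R)+\frac CR\sum_{n\le R}\PP(N\ge n)\le CR^{-\theta}+\frac CR\sum_{n\le R}n^{-\theta}.$$
This is $O(R^{-\kappa})$ if $\theta\ne1$, and $O(R^{-1}\log R)$ if $\theta=1$.

\paragraph{The other cases.}
In an irregular cusp $v$ is not bounded above by a multiple of $\hat d$, so we control it by a martingale. Let $H=\sum_{n\le N}\xi_n$. Since $\EE_x\min(\xi_1,R)\le C\log R$ and $b<1$,
$$\EE\min(H,R)\le R\,\PP(N>R)+C\log R\sum_{n\le R}\PP(N\ge n)\le CR^{1-b}\log R.$$
Let $M$ be the local martingale $G-G_0-4\sigma$, stopped when $\sigma=s$, and let $M_*=-\inf M$. Up to that time, $t$ and $\hat d(o,B_t)$ are $O(H)$. So lemmas \ref{growth} and \ref{koebe} give
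$$M_*\le CH,\qquad\log(1/r_s)\le\sup M+CH.$$
Stopping $M$ when $|M|=R$ gives a one-sided maximal inequality, as in Burkholder \cite{Bu}:
$$\PP(\sup M\ge R)\le\PP(M_*\ge R)+\frac1R\EE\min(M_*,R)\le\frac CR\,\EE\min(H,R).$$
Therefore $\PP(r_s\le e^{-R})\le CR^{-b}\log R$ for every $b<\kappa$.

\subsection{The lower bound.}

By lemma \ref{small}, $h$ does not extend to $\CP$. So lemma \ref{universal} gives the lower bound when $\kappa=1$. We may thus assume that the structure is regular.

Take $L_0$ so large that $\sum_{n\ge0}e^{-\sqrt{L_0+n}}\le s/2$. Choose $\gamma$ with $L(\rho(\gamma))\ge L_0$. Choose a smooth path from $o$ which ends by going from the interior of $\gamma U$ transversally across $\gamma\partial V$, at a point $\gamma x$ with $[\D(x),y(\rho(\gamma))]>L(\rho(\gamma))^{-2}$. With positive probability, $W$ closely follows the image of this path within time $s/2$, and the last crossing is accepted. On this event we reach a good state of level $L(\rho(\gamma))$ by clock time $s/2$. We start the steps from there.

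Call a step \emph{successful} if it is typical and $\varsigma\le e^{-\eta L}$. From a good state this has probability at least $1-\theta\eta-C\eta^2$, by lemma \ref{typical} and proposition \ref{clock}, and it leads to a good state. By \eqref{psi}, or by the choice of $b'$, the process
$$\Psi_-(L_j)\,\mathbf 1_{\{\text{the first $j$ steps are successful}\}}$$
is a submartingale. Stop it at the first failure or when the level reaches $2R$. A successful step raises the level by at least $1$ and at most doubles it. So the stopping time is bounded, and for large $R$ the stopped process is at most $\Psi_-(4R)$.

Hence, with probability at least $cR^{-b'}$, successful steps lead to a good state of level at least $2R$. As $\eta L\ge\sqrt L$, they use a clock time of at most $s/2$. Lemma \ref{small} gives $\PP(r_s\le e^{-R})\ge cR^{-b'}$. This proves items 1 and 2.

\subsection{Positivity of the exponent.}

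We have $\kappa\ge0$ by proposition \ref{ruin}. If $\D$ is onto, then $\kappa>0$, by lemma \ref{positive} in the tame case and by definition otherwise. Conversely, if $\kappa>0$, then $\sigma(\infty)=\infty$, so $W$ never leaves the image of $\D$. The complement of this image is therefore polar. It is also closed and invariant. If it were not empty, it would contain the limit set of a Schottky subgroup of rank two, which has positive capacity by Myrberg's theorem \cite{My}. So $\D$ is onto. \qed

\section{Proof of theorem \ref{thmB}.}\label{sB}

In this section $\rho$ is arbitrary. We enlarge $P$, if necessary, to make $\Sigma$ hyperbolic. This changes the image $\Omega$ of $\D$ by a countable set only.

\begin{pro}\label{exit}
Almost surely, $\sigma(\infty)$ is the first exit time of $W$ from $\Omega$. It is infinite if $\rho$ is elementary.
\end{pro}

\begin{proof}
Before $\sigma(\infty)$, the path $W$ lies in $\Omega$. If $\sigma(\infty)<\infty$, then $\D(B_t)$ converges to $W_{\sigma(\infty)}$, and we must show that this point is not in $\Omega$.

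Suppose that $\rho$ is non-elementary. If $\D$ is onto, then $\sigma(\infty)=\infty$ by lemma \ref{cycles}. If not, the closed invariant set $\CP\setminus\Omega$ has at least two points. For each $n$, one of them is at distance at least $c$ from $y(Y_n)$, so \eqref{m2} gives $z_\infty\notin\Omega$. By \eqref{m2} again, and the independence of $x_n$ and $Y_n$, the point $\D(B_{T_n})=Y_n\D(x_n)$ tends to $z_\infty$ in probability. So the limit of $\D(B_t)$, when it exists, is $z_\infty$.

Suppose that $\rho$ is elementary. Convergence of $\D(B_t)$ is not affected by composing $\D$ with a M\"obius map, or by passing to a double cover of $\Sigma$. So we may assume that the monodromy lies in $PSU(2)$ or in the affine group. In the first case, every crossing develops to a path of spherical diameter at least $c$, and $\D(B_t)$ does not converge.

In the second case, write $Y_n(w)=a_nw+b_n$. The last crossing of the $n$-th cycle develops to a path of Euclidean diameter at least $c|a_n|$. As $\log|a_n|$ is a symmetric random walk, $\limsup|a_n|\ge1$. So $\D(B_t)$ has no finite limit. Since $W$ does not hit the point $\infty$ at positive times, $\sigma(\infty)=\infty$.
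\end{proof}

Now let $W^1$ be Brownian motion on the normalization of $S_1$, and let $P_0,P_1$ be the two sets of punctures. By the Markov property, we may assume that $W^1_0\notin P_1$ and $h(W^1_0)\notin P_0$. The Riemann surface of $h$ is second countable, so only countably many points carry a determination of $h$ with value in $P_0$. Almost surely $W^1$ avoids these points and $P_1$. Its developed image $Z=\D_1(W^1)$ is a time-changed spherical Brownian motion, possibly stopped.

If $Z([0,s])\subset\Omega_0$, this path lifts by $\D_0$, by proposition \ref{exit}, and $h$ continues along $W^1|_{[0,s]}$. Conversely, if $h$ continues along $W^1|_{[0,s]}$, then $h(W^1)$ avoids $P_0$, and $Z=\D_0(h(W^1))$ stays in $\Omega_0$. So continuation fails with positive probability exactly when $\D_1^{-1}(\CP\setminus\Omega_0)$ is not polar. This is equivalent to $\Omega_1\setminus\Omega_0$ not being polar. When the monodromy is elementary, $\CP\setminus\Omega_0$ is polar by proposition \ref{exit}. \qed

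\section{Proof of theorem \ref{thmC}.}\label{sC}

Fix $\beta>0$ and $\delta\in(0,1/2)$, and let $t\to\infty$. Put $n_0=\lfloor2\lambda\delta t/\ell\rfloor$. We may ignore the time spent before leaving $V$. Up to $T_{n_0}$, we have $|G|\le C\sum_{n\le n_0}\xi_n^*$. So \eqref{mart} and localization give
\begin{equation}\label{init}
\EE\,\sigma(T_{n_0})\le C\delta t,
\end{equation}
with $C$ independent of $\delta$.

With probability tending to $1$, the state at $T_{n_0}$ is good and has level $2\lambda\delta t(1+o(1))$. We work on this event. From this state, run steps until the level exceeds $2\lambda t$ or an atypical step has occurred. Let $t^*$ be the final time. Write $L_j$, $\eta_j$, $\varsigma_j$ for the initial level, the parameter and the clock of the $j$-th step, and put $q_j=L_j/(2\lambda t)$.

The $\eta_j$ are of order $t^{-1/20}$, and there are $O(t^{1/20})$ steps. So $\sum\eta_j$ is bounded and $\sum\eta_j^2\to0$. In particular, all the steps are typical with probability tending to $1$. In that case $q_{j+1}-q_j=q_j\eta_j(1+O(\eta_j))$. Since $L(Y_n)/T_n\to2\lambda$, we also have $t^*/t\to1$ in probability.

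By the third item of proposition \ref{clock}, the conditional mean of $e^{-\beta\varsigma_j/(\lambda t)}$ given the past is
$$\varphi_j=1-\theta\eta_j\frac{\beta q_j}{1+\beta q_j}+O(\eta_j^2).$$
The partial products of $e^{-\beta\varsigma_j/(\lambda t)}/\varphi_j$ form a martingale of mean $1$, which is bounded uniformly in $t$. By convergence of Riemann sums,
$$\prod_j\varphi_j\longrightarrow\exp\Big(-\theta\int_\delta^1\frac{\beta\,dq}{1+\beta q}\Big)=\Big(\frac{1+\beta\delta}{1+\beta}\Big)^\theta$$
in probability. Hence
$$\EE\exp\Big(-\beta\,\frac{\sigma(t^*)-\sigma(T_{n_0})}{\lambda t}\Big)\longrightarrow\Big(\frac{1+\beta\delta}{1+\beta}\Big)^\theta.$$
With probability tending to $1$, we have $\sigma((1-\delta)t)\le\sigma(t^*)\le\sigma((1+\delta)t)$. Using \eqref{init} and letting $\delta\to0$, we obtain
$$\EE\,e^{-\beta\sigma(t)/(\lambda t)}\longrightarrow(1+\beta)^{-\theta}.$$
This is the Laplace transform of $\Gamma_\theta$.

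For the second form, recall that $\tilde W_s=B_{\sigma^{-1}(s)}$ and that $d(B_0,B_t)/t\to1$ almost surely. For $a>0$,
$$\PP(\sigma^{-1}(s)>as)=\PP(\sigma(as)<s)\longrightarrow\PP\big(1/(\lambda\Gamma_\theta)>a\big),$$
which completes the proof. \qed

\end{document}
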